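\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Coded Caching with Linear Subpacketization\\ by Adding Shifted Files}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In coded caching, a server uses the contents of its users' caches to answer many requests with a short broadcast. Shanmugam, Tulino and Dimakis showed that, for every $\delta>0$ and large $K$, a broadcast of the size of $K^{\delta}$ files can serve $K$ users, with only $K$ packets per file and with caches that hold a polynomially small fraction of the library. Their proof rests on a decomposition of a nearly complete graph into large induced matchings. We give a short direct proof, with the same memory and a smaller rate exponent. The server shifts the requested files and adds them. Decoding follows from a one-line identity for inner products, and the only result quoted is Hoeffding's inequality.
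\end{abstract}

\section{Introduction}

Much of the load on a wireless network comes from popular content, part of which can be stored on user devices in advance. Stored content is useful even to a user who never asks for it, because it lets that user cancel interference in a broadcast meant for several receivers.

The \emph{coded caching problem} of Maddah-Ali and Niesen~\cite{MN} isolates this effect. A server holds $N$ files, each cut into $F$ packets, and each of $K$ users has room for $M$ files. The caches are filled first. Each user then names a file, and the server must satisfy all of them with a broadcast of the size of $R$ files. Serving the users one at a time costs $R=K(1-M/N)$, whereas the scheme of~\cite{MN} has $R\le N/M$ for every $K$.

The price is the \emph{subpacketization} $F$, which in~\cite{MN} is exponential in $K$ when $M/N$ is fixed. This obstacle was studied in~\cite{finite}, and the constructions of~\cite{PDA,TR,SZG} reduced $F$ while leaving it superpolynomial. Shanmugam, Tulino and Dimakis~\cite{STD} reached $F=K$ by letting the rate grow slowly. Their main theorem gives, for $K=C^n$ with $n$ even and $n\ge 2C$, a scheme with
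\begin{equation}\label{eq:STD}
F=K,\qquad R=K^{\frac{2\ln 10.5}{\ln C}+o(1)}\qquad\text{whenever}\qquad \frac MN\ge 2K^{-\frac{1}{2C^4\ln C}} .
\end{equation}
They deduce that $R=K^\delta$ is achievable for large $K$ when $M/N\ge 2K^{-\epsilon}$, where $\epsilon=c_1\delta e^{-c_2/\delta}$ and $c_1,c_2>0$ are absolute constants.

Their argument turns a Ruzsa--Szemer\'edi graph~\cite{RS} of large minimum degree into a caching scheme. The graph is taken from Alon, Moitra and Sudakov~\cite{AMS}, who build on Fox and Loh~\cite{FL}. They join grid points at typical distance, cover the edges by spherical shells around carefully rounded midpoints, bound the degrees within a shell, and split each shell into induced matchings. The simplest derivations of such graphs that we know are due to Alon and Shraibman~\cite{AS} and to Pach and Tomon~\cite{PT}. The first uses a communication protocol that compares three distances and then consults a coloring of the grid. The second colors most of an interval of integers so that all three-term progressions in the colored set are rainbow; it was applied to caching in~\cite{XXGL}. Schemes with $F=K$ and other trade-offs between rate and memory appear in~\cite{CWWC,WPCWC}.

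\medskip
\noindent\textbf{Our Contribution:} We prove \eqref{eq:STD} directly, with $\ln 37$ in place of $2\ln 10.5=\ln 110.25$. We also obtain $R=K^\delta$ and $F=K$ for every large $K$, with $\epsilon=\frac{\delta}{8}e^{-16/\delta}$.

The idea is as follows. Lay out each file on a high-dimensional cube and give each user a vector. For users whose vectors have the same length, the server translates each requested file by its user's vector and broadcasts the sum. In any fixed direction, almost all of a cube lies in a thin slab. Each user caches what lies outside the slab in its own direction. Because the vectors lie on a sphere, the user's file has been moved further in that direction than any other file. So its slab overlaps only cached parts of the other files.

Since whole files are added, there is no graph to decompose, no coloring to construct, and no reduction from protocols or graphs to caching. The inner product that defines the slab has mean zero for every user, so a single estimate bounds every cache. With distances, this point needs an extra argument (see the last remark of Section~\ref{sec:main}).

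Several ingredients are borrowed. Sorting grid points by length is Behrend's idea~\cite{Behrend}. Combining concentration on a grid with a count of lattice points in a ball of radius $O(\sqrt n)$ comes from~\cite{FL,AMS}. The closest earlier argument is that of~\cite{AS}, which labels a pair of points by its exact midpoint and uses well-separated color classes. Translating a grid by a vector and slicing it by the inner product with that vector goes back to Fischer et al.~\cite{FLNRRS}, in a different range of parameters. Our greedy choice of vectors is Gilbert's~\cite{Gilbert}. As in~\cite{STD}, the result is asymptotic and needs a very large $K$.

\section{Shifted Files and Coded Caching}\label{sec:main}

We use the model of~\cite{STD}. Packets are elements of a field. We only add and subtract them, so bit strings under XOR work equally well.

\begin{definition}
Consider $K$ users and $N$ files of $F$ packets each. An $(R,K,M,N,F)$ coded caching scheme has two parts.
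\begin{enumerate}
\item A placement, made before the demands are known, stores at most $MF$ packets of the library at each user.
\item For all demands $d_1,\dots,d_K\in\{1,\dots,N\}$, a broadcast of at most $RF$ packets, computed from the demanded files, allows each user $k$ to recover file $d_k$ with the help of its cache.
\end{enumerate}
\end{definition}

Below, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Euclidean inner product and length.

\begin{definition}[\textbf{Shift Scheme}]\label{def:shift}
Let $Y\subset\mathbb R^n$ be a set of $F$ points, let $T\ge0$, and let $x_1,\dots,x_K\in\mathbb R^n$ satisfy
\begin{equation}\label{eq:sep}
\|x_k-x_j\|^2>4T\qquad\text{for all } j\ne k .
\end{equation}
Write the packets of file $f$ as $W_f(y)$, $y\in Y$, and put $W_f(y)=0$ for $y\notin Y$. Let $S=\{x_k+y: 1\le k\le K,\ y\in Y\}$. Divide the users into groups according to the value of $\|x_k\|$.
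\begin{enumerate}
\item Placement: user $k$ stores $W_f(y)$ for every file $f$ and every $y$ in
\[
Z_k=\{y\in Y: |\ip{x_k}{y}|>T\}.
\]
\item Delivery: for every group $G$ and every $s\in S$, the server sends
\[
P_G(s)=\sum_{j\in G}W_{d_j}(s-x_j).
\]
\end{enumerate}
\end{definition}

For an illustration, let the $x_k$ be the standard basis of $\mathbb R^K$, let $Y$ consist of the indicator vectors of the $t$-element sets of users, and take $T=0$. There is one group, and each user stores the packets whose sets contain it. The sums at the indicator vectors of $(t+1)$-element sets are exactly the transmissions of~\cite{MN}.

\begin{theorem}\label{thm:shift}
A shift scheme with $g$ groups is an $(R=g|S|/F,K,M,N,F)$ coded caching scheme whenever $M/N\ge\max_k|Z_k|/F$.
\end{theorem}

\begin{proof}
User $k$ stores $N|Z_k|\le MF$ packets, and the server sends $g|S|$ packets. Suppose that user $k$, in group $G$, lacks the packet $W_{d_k}(y)$. Then $\ip{x_k}{y}\ge -T$. The user hears
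\[
P_G(x_k+y)=W_{d_k}(y)+\sum_{j\in G\setminus\{k\}}W_{d_j}(y+x_k-x_j).
\]
For each $j$ in the last sum we have $\|x_j\|=\|x_k\|$, and therefore
\[
\ip{x_k}{y+x_k-x_j}=\ip{x_k}{y}+\tfrac12\|x_k-x_j\|^2>-T+2T=T .
\]
So $y+x_k-x_j$ lies either in $Z_k$ or outside $Y$. Every term of the last sum is thus cached or known to be zero, and user $k$ subtracts these terms to obtain $W_{d_k}(y)$.
\end{proof}

It remains to choose the points so that $S$ and the sets $Z_k$ are small.

\subsection{The Construction on a Grid}

Fix integers $C\ge2$ and $n\ge1$. For a positive integer $m$, let
\[
B_m=\left\{-\tfrac{m-1}{2},\,-\tfrac{m-1}{2}+1,\,\dots,\,\tfrac{m-1}{2}\right\}^n
\]
be the grid of $m^n$ points with unit spacing, centered at the origin. We take the packets from $B_C$ and the users from $B_{36C}$, and we set $T=9n$. These constants are chosen to reproduce the memory bound in \eqref{eq:STD}.

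\begin{lemma}\label{lem:users}
The grid $B_{36C}$ contains $C^n$ points whose pairwise distances exceed $6\sqrt n$.
\end{lemma}

\begin{proof}
If $v\in\mathbb Z^n$ and $\|v\|\le6\sqrt n$, then $\sum_i|v_i|\le 6n$ by Cauchy--Schwarz. Hence the number of such $v$ is at most
\[
\left(\tfrac76\right)^{6n}\sum_{v\in\mathbb Z^n}\left(\tfrac67\right)^{\sum_i|v_i|}=\left(\tfrac76\right)^{6n}13^n\le(13e)^n<36^n .
\]
Repeatedly pick a remaining point of $B_{36C}$ and delete all points at distance at most $6\sqrt n$ from it. Each step deletes fewer than $36^n$ of the $(36C)^n$ points, so there are at least $C^n$ steps.
\end{proof}

\begin{lemma}\label{lem:memory}
For every $x\in B_{36C}$, at most $2C^ne^{-n/(2C^4)}$ points $y\in B_C$ satisfy $|\ip{x}{y}|>9n$.
\end{lemma}

\begin{proof}
Hoeffding's inequality~\cite{Hoeffding} states that a sum of $n$ independent random variables, each with mean zero and values in $[-b,b]$, exceeds $t>0$ in absolute value with probability at most $2e^{-t^2/(2nb^2)}$. For $y$ uniform in $B_C$, the $n$ terms of $\ip{x}{y}$ are independent, have mean zero, and are at most $18C\cdot\frac C2=9C^2$ in absolute value. Take $b=9C^2$ and $t=9n$.
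\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le K\le C^n$ and put $\lambda=C^n/K$. There is an $(R,K,M,N,F=K)$ coded caching scheme with
\[
R=\lambda\, n(36C)^2\,37^n\qquad\text{whenever}\qquad \frac MN\ge 2\lambda\, e^{-n/(2C^4)} .
\]
In particular, if $K=C^n$ and $n\ge2C$, then
\[
R=K^{\frac{\ln 37}{\ln C}+o(1)}\qquad\text{is achievable whenever}\qquad \frac MN\ge 2K^{-\frac1{2C^4\ln C}} .
\]
\end{theorem}

\begin{proof}
Let $Y$ be any $K$ points of $B_C$, let $x_1,\dots,x_K$ be any $K$ of the points from Lemma~\ref{lem:users}, and let $T=9n$. Then \eqref{eq:sep} holds. Each $4\|x_k\|^2$ is a nonnegative integer below $n(36C)^2$, so there are at most $n(36C)^2$ groups. Since $S\subseteq B_{37C-1}$, we have $|S|/K\le\lambda\,37^n$. Lemma~\ref{lem:memory} gives $|Z_k|/K\le2\lambda e^{-n/(2C^4)}$. Theorem~\ref{thm:shift} now yields the first claim.

For the second, substitute $\lambda=1$ and $n=\ln K/\ln C$, and note that $n(36C)^2\le 324n^3\le324(\log_2K)^3$.
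\end{proof}

Choosing $C$ in terms of the desired exponent gives the following form of the result.

\begin{corollary}
Let $0<\delta<1$ and $\epsilon=\frac\delta8e^{-16/\delta}$. For every integer $K\ge K(\delta)$, there is an $(R=K^\delta,K,M,N,F=K)$ coded caching scheme whenever $M/N\ge K^{-\epsilon}$.
\end{corollary}

\begin{proof}
Put $C=\lceil38^{1/\delta}\rceil$ and $\gamma=1/(2C^4\ln C)$. Since $C\le39^{1/\delta}<e^{4/\delta}$, we have $\gamma>\epsilon$. Apply Theorem~\ref{thm:main} with the $n$ for which $C^{n-1}<K\le C^n$, so that $\lambda<C$. As $K$ grows, $C$ stays fixed and $n$ tends to infinity. Hence for large $K$,
\[
R\le 36^2C^3n\,37^n\le38^{n-1}\le K^\delta
\qquad\text{and}\qquad
2\lambda e^{-n/(2C^4)}\le 2CK^{-\gamma}\le K^{-\epsilon}. \qedhere
\]
\end{proof}

\noindent\textbf{Remark:} The scheme is deterministic, and for fixed $\delta$ the greedy choice in Lemma~\ref{lem:users} takes time polynomial in $K$. As in~\cite{STD}, the placement is uncoded and the same for all files, and each missing packet is decoded from a single transmission.

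\medskip
\noindent\textbf{Remark:} The graph used in~\cite{STD} joins $x,y\in\{1,\dots,C\}^n$ when $\|x-y\|^2$ is within $n$ of its mean $\mu$ over all pairs. Lemma~1 in the January 2017 version of~\cite{STD} asserts that every vertex has nearly full degree. However, for $x=(1,\dots,1)$ the mean of $\|x-y\|^2$ over $y$ is $\mu+n(C-1)(C-2)/6$. For fixed $C\ge5$ this is at least $\mu+2n$, so by Hoeffding's inequality this vertex has degree $o(K)$. That route therefore needs one more step, such as discarding the users of low degree and reusing the caches of the others. Lemma~\ref{lem:memory} holds for every $x$, so no such step arises here.

\section{Conclusion}

We have shown that rate $K^\delta$, linear subpacketization and a polynomially small cache fraction can be achieved together by adding shifted copies of the requested files. The proof consists of an inner product identity, a greedy choice of shifts and one application of Hoeffding's inequality. The exponent $\epsilon$ is still exponentially small in $1/\delta$, so the guarantee takes effect only for very many users. It would be interesting to know whether another choice of packets and shifts in Definition~\ref{def:shift} makes $\epsilon$ polynomial in $\delta$.

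\end{document}
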